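\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{geometry}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\eg}{eg}

\newcommand{\trapstrip}[2]{%
\begin{tikzpicture}[scale=0.8]
\foreach \x/\s in {#1}
  \fill[gray!35] (\x-1,1.2*\s)--(\x-1,0.3*\s)--(\x,-0.3*\s)
     --(\x+1,0.3*\s)--(\x+1,1.2*\s)--cycle;
\draw[dashed] (0,1.2)--(8,1.2) (0,-1.2)--(8,-1.2);
\foreach \x in {0,2,4,6}
  \draw (\x,1.2)--(\x,0.3)--(\x+1,-0.3)--(\x+2,0.3)--(\x+2,1.2)
        (\x+1,-0.3)--(\x+1,-1.2);
\foreach \x in {1,3,5,7} \node at (\x,0.6) {$f_{\x}$};
\foreach \x in {2,4,6} \node at (\x,-0.6) {$f_{\x}$};
\node at (0.4,-0.6) {$f_0$};
\node at (7.6,-0.6) {$f_0$};
\draw[line width=2.5pt] #2;
\end{tikzpicture}}

\title[Apex excluded minors and Glover's Conjecture]{Apex excluded
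  minors for nonorientable surfaces \\[5pt] and Glover's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Glover's Kuratowski Covering Conjecture asserts that every minimal
forbidden subgraph for the nonorientable surface of genus $g$ is a
union of $g+1$ subdivisions of $K_5$ and $K_{3,3}$.  We construct a
counterexample with 27 vertices for $g=4$.  It is the first member of
an infinite family of 3-connected counterexamples.

For every $g$ we also construct an excluded minor that cannot be
covered by fewer than $g+1+\lfloor g/4\rfloor$ such subdivisions.
Hence the conjecture fails for all $g\ge 4$.  The cases $g=2$ and
$g=3$ remain open.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple.  We write $N_g$ for the
sphere with $g$ crosscaps; in particular $N_0$ is the sphere, $N_1$ is
the projective plane, and $N_2$ is the Klein bottle.  A graph is a
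{\it minimal forbidden subgraph} (resp.\ an {\it excluded minor}) for
$N_g$ if it does not embed in $N_g$ but each of its proper subgraphs
(resp.\ proper minors) does.  Thus every excluded minor is a minimal
forbidden subgraph.  A {\it Kuratowski subgraph} of a graph $G$ is a
subgraph that is a subdivision of $K_5$ or $K_{3,3}$.  We denote by
$c(G)$ the least number of Kuratowski subgraphs whose union is $G$,
with $c(G)=\infty$ if $G$ is not such a union.  The {\it Euler genus}
$\eg(G)$ is the least value of $2-\chi(\Sigma)$ over the closed
connected surfaces $\Sigma$ in which $G$ embeds.  A graph is {\it
apex} if the deletion of some vertex makes it planar.  For background
on embeddings see \cite{MT}.

By Kuratowski's theorem \cite{kuratowski}, every minimal forbidden
subgraph for $N_0$ has $c(G)=1$.  Up to subdivision there are 103
minimal forbidden subgraphs for $N_1$.  They were found by Glover,
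Huneke, and Wang \cite{GHW}, and Archdeacon \cite{archdeacon} proved
that the list is complete.  Each of them has $c(G)=2$.  No such list
is known for $g\ge2$, but Glover proposed the following extension of
Kuratowski's theorem to all nonorientable surfaces; see \cite{hur}.

\begin{conj}[Glover's Kuratowski Covering Conjecture]
\label{conj:glover}
Every minimal forbidden subgraph for $N_g$ is a union of $g+1$
Kuratowski subgraphs.  Moreover, they can be chosen so that no union
of two of them embeds in the projective plane, no union of three
embeds in the Klein bottle, and, if $g\ge3$, no union of three embeds
in the torus.
\end{conj}

Brunet, Richter, and \v{S}ir\'a\v{n} \cite{BRS} showed that a minimal
forbidden subgraph for a nonorientable surface is always a union of
some number of Kuratowski subgraphs, and that this fails for
orientable surfaces.  Hur \cite{hur,hurthesis} verified
Conjecture~\ref{conj:glover} for all graphs with fewer than ten
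vertices.

Our main result is the following.

\begin{thm}
\label{thm}
\leavevmode
\begin{enumerate}
\item For every $k\ge1$ there is a 3-connected excluded minor $G$ for
$N_{4k}$ that has $18k+9$ vertices and satisfies $c(G)\ge 4k+2$.
\item For every $g\ge0$ there is a connected excluded minor $G$ for
$N_g$ that satisfies
$$c(G)\ \ge\ g+1+\lfloor g/4\rfloor .$$
\end{enumerate}
All of these graphs are apex and bipartite.
\end{thm}

Since excluded minors are minimal forbidden subgraphs, this gives:

\begin{cor}
Conjecture~\ref{conj:glover} is false for every $g\ge4$.  It remains
false if it is restricted to excluded minors and the conditions on
pairs and triples are dropped.
\end{cor}

Hur \cite[Remark~2]{hur} also states the conjecture as a
characterization: a graph fails to embed in $N_g$ if and only if it
contains $g+1$ Kuratowski subgraphs that satisfy the conditions on
pairs and triples.  This too is false for $g\ge4$.  Indeed, let $G$ be
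as in Theorem~\ref{thm}(2).  One direction of the characterization
supplies $g+1$ Kuratowski subgraphs of $G$, and the other says that
their union does not embed in $N_g$.  But their union is a proper
subgraph of $G$, so it does embed.

The examples are obtained by joining a new vertex to the midpoints of
all the edges of a polyhedron.  We choose the polyhedron so that every
new edge is needed to keep the graph off the surface, while the number
of new edges is too large for $g+1$ Kuratowski subgraphs to contain
them all.  The idea of studying the genus of an apex graph through
face covers of its planar part, and the connection with vertex covers
of planar graphs, appear in the work of Mohar \cite{mohar}.  For the
tetrahedron our construction gives the excluded minor $\mathcal{E}_2$
for the projective plane, which is described in this way in
\cite{CDHK}.

Theorem~\ref{thm} leaves two surfaces undecided, and we do not claim
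that its bound is best possible.

\begin{que}
Does Conjecture~\ref{conj:glover} hold for $N_2$ and $N_3$?  How large
can $c(G)$ be when $G$ is a minimal forbidden subgraph for $N_g$?
\end{que}

In Section~\ref{sec:criterion} we give a condition on a plane graph
under which the construction yields an excluded minor.  We apply it to
trapezohedra in Section~\ref{sec:trap}, proving Theorem~\ref{thm}(1),
and to the dodecahedron in Section~\ref{sec:all}, proving
Theorem~\ref{thm}(2).

\section{Excluded Minors from Plane Graphs.}
\label{sec:criterion}

Throughout this section $H$ is a 2-connected graph embedded in the
sphere, with $n$ vertices, $m$ edges, and $r=m-n+2$ faces.  Every face
is then bounded by a cycle, and every edge lies on two distinct faces.
Let $\nu(H)$ be the largest number of pairwise edge-disjoint cycles in
$H$.

The graph $H^+$ is defined as follows.  Subdivide each edge $e$ of $H$
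by a vertex $x_e$, and add one more vertex $a$, adjacent to all the
vertices $x_e$.  This graph is apex and bipartite, and it has $n+m+1$
vertices and $3m$ edges.  Each $x_e$ has degree three, and each edge of
$H^+$ is incident with exactly one $x_e$.

\begin{lem}
\label{lem:lower}
$\eg(H^+)\ge r-\nu(H)-1$.
\end{lem}

\begin{proof}
A connected graph $G$ has a cellular embedding in a surface of Euler
characteristic $2-\eg(G)$ \cite[Section~3.4]{MT}.  Fix such an
embedding of $H^+$; it need not be related to the given embedding of
$H$.  Since $a$ has degree $m$, at most $m$ faces are incident
with~$a$.

Consider the remaining faces.  For an edge $e=uv$ of $H$, there are
three corners at $x_e$, and two of them involve the edge $x_ea$.  So a
facial walk that avoids $a$ can pass through $x_e$ only at the third
corner, between $ux_e$ and $x_ev$.  Each corner is used exactly once by
all the facial walks together.  Hence the facial walks that avoid $a$
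correspond to closed walks of positive length in $H$ which, taken
together, traverse each edge of $H$ at most once.  Each of these walks
contains a cycle, and the cycles so obtained are edge-disjoint.  Thus
at most $\nu(H)$ faces avoid $a$.

Euler's formula now gives
$$2-\eg(H^+)\ \le\ (n+m+1)-3m+\bigl(m+\nu(H)\bigr)\ =\ 3-r+\nu(H),$$
which is the required inequality.
\end{proof}

Call a set of faces of $H$ {\it connected} if it induces a connected
subgraph of the dual graph.  The next lemma merges such a set into one
face by the standard operation of twisting edges.

\begin{lem}
\label{lem:merge}
Let $S$ be a connected set of $s+1$ faces of $H$.  Then $H$ has a
cellular embedding in $N_s$ in which a single face is incident with all
the edges that lie on faces in $S$.
\end{lem}

\begin{proof}
For $s=0$ use the given embedding.  Let $s\ge1$.  Thicken $H$ in the
sphere to a surface with a disk for each vertex and a band for each
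edge.  This surface has $r$ boundary circles, one for each face.  If
the two sides of a band lie on different boundary circles, then cutting
across the band and regluing it with a half twist merges these two
circles and leaves the others unchanged.

Choose a spanning tree of the subgraph of the dual induced by $S$, and
twist, one at a time, the $s$ bands dual to its edges.  At each stage
the circles coming from $S$ correspond to the components of the
spanning forest formed by the tree edges treated so far.  The next tree
edge joins two different components, so its twist merges two circles.
At the end all the circles coming from $S$ have become one.

Capping the $r-s$ boundary circles with disks gives a closed connected
surface of Euler characteristic $2-s$.  The boundary cycle of a face
that is a leaf of the tree runs through exactly one twisted band, so
the surface contains a M\"obius band.  It is therefore $N_s$, and the
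disk that caps the merged circle is the required face.
\end{proof}

For an edge $e$ of $H$, a {\it shading for $e$} is a connected set $S$
of faces such that every edge of $H$ other than $e$ lies on a face in
$S$.

\begin{prop}
\label{prop}
Let $g\ge0$.  Suppose that $\nu(H)\le r-g-2$ and that every edge of $H$
has a shading consisting of $g+1$ faces.  Then:
\begin{enumerate}
\item $H^+$ is an excluded minor for $N_g$;
\item $H^+$ embeds in $N_{g+1}$, and $\eg(H^+)=g+1$;
\item if at most three vertices of $H$ have degree greater than three,
then $c(H^+)\ge m/3$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{lem:lower} we have $\eg(H^+)\ge g+1$, so $H^+$ does
not embed in $N_g$.

For an edge $e=uv$ of $H$, let $G_e$ be obtained from $H^+$ by deleting
$x_e$ and adding the three edges $uv$, $au$, $av$.  We first show that
$G_e$ embeds in $N_g$.  Apply Lemma~\ref{lem:merge} to a shading for
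$e$ with $g+1$ faces.  This gives a cellular embedding of $H$ in $N_g$
with a face $F$ incident with every edge other than $e$.  Each of $u$
and $v$ is an end of such an edge, so $F$ is incident with $u$ and $v$
as well.  Place $a$ inside $F$ and join it, within $F$, to $u$, to $v$,
and to the midpoint of every edge other than $e$.  This embeds $G_e$.

Deleting one of the three edges at $x_e$ from $H^+$ gives a subdivision
of a subgraph of $G_e$.  Contracting one of them gives a subgraph of
$G_e$.  Every edge of $H^+$ is incident with some $x_e$, so deleting or
contracting any one edge of $H^+$ gives a graph that embeds in $N_g$.
As $H^+$ has no isolated vertices, every proper minor of $H^+$ is a
minor of one of these graphs, and therefore embeds in $N_g$.

(2) Take a shading $S$ with $g+1$ faces for some edge $e$.  If $e$ lay
on a face in $S$, then Lemma~\ref{lem:merge} would give an embedding of
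$H$ in $N_g$ with a face incident with all the edges.  Placing $a$ in
that face would embed $H^+$ in $N_g$, contrary to (1).  So a face $f$
containing $e$ is not in $S$.  Any other edge of $f$ lies on a face in
$S$, and hence $S\cup\{f\}$ is a connected set of $g+2$ faces that
covers every edge.  Applying Lemma~\ref{lem:merge} to this set, and
placing $a$ in the merged face, embeds $H^+$ in $N_{g+1}$.  Together
with Lemma~\ref{lem:lower} this gives $\eg(H^+)=g+1$.

(3) At most four vertices of $H^+$ have degree greater than three, so
$H^+$ contains no subdivision of $K_5$.  Every Kuratowski subgraph is
thus a subdivision of $K_{3,3}$, and contains at most three of the $m$
edges at $a$.
\end{proof}

\medskip

\noindent{\it Remark.}
If $H$ has minimum degree at least three, then $H^+$ is 3-connected.
To see this, delete at most two vertices.  If $a$ is among them, the
rest is connected because $H^+-a$ is a subdivision of the 2-connected
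graph $H$.  Otherwise every remaining $x_e$ is adjacent to $a$, and
every remaining vertex of $H$ is adjacent to some remaining $x_e$.

\section{A 3-Connected Counterexample for $N_{4k}$.}
\label{sec:trap}

Fix $k\ge1$, and take indices modulo $6k+2$.  The {\it trapezohedron}
$T_k$ consists of a cycle $v_0v_1\cdots v_{6k+1}$, a vertex $p_0$ on
one side of it joined to the $v_i$ with $i$ even, and a vertex $p_1$ on
the other side joined to the $v_i$ with $i$ odd.  It is 2-connected and
bipartite, with $m=12k+4$ edges and $r=6k+2$ faces.  Let $f_i$ be the
quadrilateral face whose vertices are $v_{i-1}$, $v_i$, $v_{i+1}$, and
one of $p_0,p_1$.  The edge $v_iv_{i+1}$ separates $f_i$ from
$f_{i+1}$, and the edge joining $v_i$ to $p_0$ or $p_1$ separates
$f_{i-1}$ from $f_{i+1}$.  So $f_i$ and $f_j$ are adjacent exactly when
$i-j\equiv\pm1$ or $\pm2$.  We check the hypotheses of
Proposition~\ref{prop} with $g=4k$.

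Every cycle of $T_k$ contains at least three of the vertices $v_i$.
For a cycle through at most one of $p_0,p_1$, this holds because its
length is at least four.  A cycle through both contains at least four
of the $v_i$, because $p_0$ and $p_1$ are at distance three.  The $v_i$
have degree three, so edge-disjoint cycles cannot share any of them.
Hence
$$\nu(T_k)\ \le\ \Bigl\lfloor\frac{6k+2}{3}\Bigr\rfloor\ =\ 2k\ =\
r-g-2.$$

\begin{figure}
\begin{center}
\trapstrip{2/-1,3/1,5/1,6/-1,7/1}{(0,0.3)--(1,-0.3)}
\qquad
\trapstrip{1/1,3/1,4/-1,6/-1,7/1}{(1,-0.3)--(1,-1.2)}
\end{center}
\caption{Shadings of $T_1$ for the edges $v_0v_1$ and $v_1p_1$, drawn
in bold.  In each picture the left and right ends are identified, and
the two dashed lines are collapsed to $p_0$ (top) and $p_1$ (bottom).}
\label{fig:trap}
\end{figure}

The map that sends $v_i$ to $v_{i+1}$ and exchanges $p_0$ and $p_1$ is
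an automorphism of $T_k$ that permutes the faces.  It therefore
suffices to give shadings for the two edges $v_0v_1$ and $v_1p_1$.  For
$k=1$ they are shown in Figure~\ref{fig:trap}.

For $v_0v_1$, shade all the faces except the $2k+1$ faces with indices
$$0,\quad 1,\ 4,\ \dots,\ 6k-2,$$
where the indices from $1$ onward increase in steps of three.  Apart
from the gap between $0$ and $1$, the cyclic gaps between these indices
are at least three.  So $f_0$ and $f_1$ are the only adjacent unshaded
faces, and $v_0v_1$ is the only edge that lies on no shaded face.  When
the indices of the $4k+1$ shaded faces are listed in increasing order
from $2$ to $6k+1$, consecutive entries differ by one or two.  Thus the
shaded faces form a connected set.

For $v_1p_1$, shade all the faces except the $2k+1$ faces with indices
$$0,\quad 2,\ 5,\ \dots,\ 6k-1,$$
where the indices from $2$ onward increase in steps of three.  Now
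$f_0$ and $f_2$ are the only adjacent unshaded faces, and their common
edge is $v_1p_1$.  The shaded faces with indices from $3$ to $6k+1$
form a connected set, as before.  The one remaining shaded face, $f_1$,
is adjacent to $f_3$.

By Proposition~\ref{prop}, $T_k^+$ is an excluded minor for $N_{4k}$.
It has $(6k+4)+(12k+4)+1=18k+9$ vertices, and it is 3-connected by the
remark in Section~\ref{sec:criterion}.  The only vertices of $T_k$ of
degree greater than three are $p_0$ and $p_1$, so
$$c(T_k^+)\ \ge\ \Bigl\lceil\frac{12k+4}{3}\Bigr\rceil\ =\ 4k+2.$$
This proves Theorem~\ref{thm}(1).

\medskip

\noindent{\it Remark.}
The smallest of these graphs, $T_1^+$, is an excluded minor for $N_4$
with 27 vertices and 48 edges.  Its vertex $a$ has degree 16, whereas
five Kuratowski subgraphs contain at most 15 edges at $a$.

\section{A Counterexample for $N_g$, $g\ge4$.}
\label{sec:all}

Let $D$ be the graph of the dodecahedron, so that $n=20$, $m=30$, and
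$r=12$.  Its dual is the icosahedron.  Name the faces of $D$ as $y$,
$z$, $u_i$, $w_i$, with $i$ taken modulo $5$, so that the adjacent
pairs are
$$yu_i,\quad u_iu_{i+1},\quad u_iw_i,\quad u_iw_{i+1},\quad
w_iw_{i+1},\quad w_iz .$$
We check the hypotheses of Proposition~\ref{prop} with $g=7$.

Suppose that $D$ has four edge-disjoint cycles.  They are
vertex-disjoint, since $D$ is cubic.  As $D$ has 20 vertices and girth
five, all four have length five, and so they bound faces.  This gives
four pairwise nonadjacent faces, one of which may be taken to be $y$.
The other three are among $z,w_0,\dots,w_4$.  But $z$ is adjacent to
every $w_i$, and any three of the $w_i$ include two adjacent ones.
This contradiction shows that $\nu(D)\le3=r-g-2$.

The symmetries of the dodecahedron are transitive on its edges, so it
suffices to give one shading.  Leave $y,u_0,w_2,w_4$ unshaded.  The
only adjacent pair among these faces is $yu_0$.  The other eight faces
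form the path
$$w_1,\ u_1,\ u_2,\ u_3,\ u_4,\ w_0,\ z,\ w_3$$
in the dual, so they are a shading for the edge between $y$ and $u_0$.
By Proposition~\ref{prop}, $D^+$ is an excluded minor for $N_7$, and
$c(D^+)\ge10$.

We now have three graphs $B$, each of which embeds in $N_{\eg(B)}$ and
is an excluded minor for $N_{\eg(B)-1}$.  For $K_{3,3}$ this is
classical, and for the other two it follows from
Proposition~\ref{prop}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
$B$ & $K_{3,3}$ & $T_1^+$ & $D^+$\\ \hline
$\eg(B)$ & $1$ & $5$ & $8$\\
$c(B)$ & $1$ & $\ge6$ & $\ge10$
\end{tabular}
\end{center}

Given $g\ge0$, write $g+1=8q+t$ with $0\le t\le7$.  Let $\delta=1$ if
$t\ge5$, and $\delta=0$ otherwise.  Let $B_1,\dots,B_\ell$ consist of
$q$ copies of $D^+$, $\delta$ copies of $T_1^+$, and $t-5\delta$ copies
of $K_{3,3}$, so that $\sum_i\eg(B_i)=g+1$.  From each $B_i$ choose one
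vertex, namely $a$ in a copy of $D^+$ or $T_1^+$ and any vertex in a
copy of $K_{3,3}$.  Let $G$ be obtained by identifying all the chosen
vertices.  Then $G$ is connected, apex, and bipartite, and its blocks
are the $B_i$.

The Euler genus of a connected graph is the sum of the Euler genera of
its blocks (Stahl and Beineke \cite{SB}; see also
\cite[Section~4.4]{MT}).  Thus $\eg(G)=g+1$, and $G$ does not embed in
$N_g$.  Deleting or contracting an edge of $G$ replaces one block $B_j$
by a proper minor, which embeds in $N_{\eg(B_j)-1}$.  Every other block
$B_i$ embeds in $N_{\eg(B_i)}$.  A union of graphs along one common
vertex embeds in the connected sum of surfaces in which the pieces
embed, and here that connected sum is $N_g$.  Hence $G$ is an excluded
minor for $N_g$.

Finally, a Kuratowski subgraph is 2-connected, so it lies in a single
block.  Therefore
$$c(G)\ =\ \sum_i c(B_i)\ \ge\ 10q+6\delta+(t-5\delta)\ =\
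g+1+2q+\delta .$$
Since $\lfloor g/4\rfloor=2q+\lfloor(t-1)/4\rfloor\le2q+\delta$, this
proves Theorem~\ref{thm}(2).

\medskip

\noindent{\it Remark.}
Suppose that $H$ is cubic and satisfies the hypotheses of
Proposition~\ref{prop} with $g=r-\nu(H)-2$.  Then
$m=3(r-2)=3(g+\nu(H))$, and so $c(H^+)\ge g+\nu(H)$.  For the
tetrahedron $\nu(H)=1$, and this bound agrees with
Conjecture~\ref{conj:glover}.  Every such $H$ that contains two
disjoint cycles gives a counterexample.

\begin{thebibliography}{10}

\bibitem{archdeacon}
Dan Archdeacon.
\newblock A {K}uratowski theorem for the projective plane.
\newblock {\em J. Graph Theory}, 5(3):243--246, 1981.

\bibitem{BRS}
Richard Brunet, R.~Bruce Richter, and Jozef \v{S}ir\'a\v{n}.
\newblock Covering genus-reducing edges by {K}uratowski subgraphs.
\newblock {\em J. Graph Theory}, 22(1):39--45, 1996.

\bibitem{CDHK}
Markus Chimani, Martin Derka, Petr Hlin\v{e}n\'y, and Mat\v{e}j
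Klus\'a\v{c}ek.
\newblock How not to characterize planar-emulable graphs.
\newblock arXiv:1107.0176, 2011.

\bibitem{GHW}
Henry~H. Glover, John~P. Huneke, and Chin~San Wang.
\newblock 103 graphs that are irreducible for the projective plane.
\newblock {\em J. Combin. Theory Ser. B}, 27(3):332--370, 1979.

\bibitem{hur}
Suhkjin Hur.
\newblock The {K}uratowski covering conjecture for graphs of order
$<10$ for the nonorientable surfaces of genus 3 and 4.
\newblock arXiv:0808.0357, 2008.

\bibitem{hurthesis}
Suhkjin Hur.
\newblock {\em The {K}uratowski covering conjecture for graphs of order
less than 10}.
\newblock PhD thesis, The Ohio State University, 2008.

\bibitem{kuratowski}
Kazimierz Kuratowski.
\newblock Sur le probl\`eme des courbes gauches en topologie.
\newblock {\em Fund. Math.}, 15:271--283, 1930.

\bibitem{mohar}
Bojan Mohar.
\newblock Face covers and the genus problem for apex graphs.
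\newblock {\em J. Combin. Theory Ser. B}, 82(1):102--117, 2001.

\bibitem{MT}
Bojan Mohar and Carsten Thomassen.
\newblock {\em Graphs on Surfaces}.
\newblock Johns Hopkins University Press, Baltimore, 2001.

\bibitem{SB}
Saul Stahl and Lowell~W. Beineke.
\newblock Blocks and the nonorientable genus of graphs.
\newblock {\em J. Graph Theory}, 1(1):75--78, 1977.

\end{thebibliography}
\end{document}
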